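\documentclass[10pt,aps,prd,twocolumn,floatfix,nofootinbib]{revtex4-2}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\def\nn{\nonumber}
\def\L{\mathcal{L}}
\def\E{\mathcal{E}}
\def\FT{\mathcal{F}_T}
\def\GT{\mathcal{G}_T}
\def\vp{\varphi}
\def\dd{\mathrm{d}}

\begin{document}

\title{Horndeski and DHOST speed tests with arbitrary scalar-photon couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask when gravitational and electromagnetic waves can share the same speeds in Horndeski theories, and in the beyond Horndeski and DHOST theories disformally equivalent to them, if the photon may couple to the dark energy field and the curvature through an arbitrary constitutive tensor. We impose the speed test on all polarisations, but only on solutions of the field equations close to a regular cosmology. The speeds of light obey a sum rule, whatever the couplings, and the speeds of gravity violate it whenever the graviton mixes irreducibly with the scalar. As a result, the test is passed if and only if the theory is disformally equivalent to Kinetic Gravity Braiding with a Maxwell field that has only dilaton-like and axion-like couplings. The constraint previously taken from the decay of gravitational waves follows from the speed test alone, and we obtain its DHOST counterpart. For the known second order couplings, a test on magnetised backgrounds then singles out the Kaluza-Klein photon Lagrangian, up to a function of the scalar.
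\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:intro}
%%%%%%%%%%%%%%%%%%%%%%%%%
The gravitational wave GW170817 and the gamma-ray burst that followed it showed that gravity and light travel at the same speed to a few parts in $10^{15}$ \cite{gw1,gw2}. For a minimally coupled photon, this removes most of the Horndeski \cite{horn,dgsz}, beyond Horndeski \cite{bh1,bh2} and DHOST \cite{dhost1,dhost2,dhost3,dhost4} models of dark energy \cite{s1,s2,s3,s4,s5}. Many of the survivors allow the gravitational wave to decay rapidly into scalars \cite{decay}, and what remains is Kinetic Gravity Braiding \cite{kgb}, up to a conformal transformation.

The measurement only fixes a ratio of speeds, so one can try to save a model by coupling the scalar to the photon. Kaluza-Klein reduction provides couplings for which the two speeds agree on any homogeneous and isotropic (FLRW) background \cite{kk1}. Babichev, Charmousis, Muntz, Padilla and Saltas \cite{bcmps} showed that these can be removed by a disformal transformation. They also studied the higher order couplings of \cite{heis}, which cannot be removed in this way. Combining the FLRW speed test with the decay constraint, they found that a beyond Horndeski theory with any of these couplings survives only if it is a disformal image of a model already known to be allowed.

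That argument applies to a particular list of couplings, it needs the decay constraint as a separate input, and it does not use the background field equations, which can weaken speed tests \cite{loop1,loop2}. Since then, the list of couplings has been enlarged and partly classified \cite{svt1,homes,bsvt}, and Kaluza-Klein couplings have been found that equalise the FLRW speeds in every quadratic DHOST theory with a graviton \cite{kk2}. For the Horndeski models, the agreement extends to odd parity waves on spherically symmetric backgrounds \cite{sph}. The decay constraint has been revisited for beyond Horndeski theories \cite{bsvt}, while for DHOST theories the relevant cubic action was computed in \cite{mv}, with the constraint itself left for future work.

Could some further coupling rescue a new model? In this paper we show that it cannot, provided the linearised photon equation is of second order in the gauge field. We allow the constitutive tensor of the photon to depend in any way on the scalar, the curvature and their derivatives. We make no assumption about decay, or about the sound speed of dark energy. Instead, we require the speeds to agree for all polarisations on solutions \emph{near} an FLRW cosmology, as befits a signal that has crossed an imperfectly smooth universe. We find that the theory must be a disformal image of Kinetic Gravity Braiding with a Maxwell field. The conclusion of \cite{bcmps}, decay condition included, is a special case. Most of the Kaluza-Klein models of \cite{kk1,kk2} fail the test.

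Our starting point is Reall's analysis of the characteristics of Horndeski theories \cite{reall}. He showed that one graviton polarisation always follows an effective metric, whilst the other mixes with the scalar and follows a quartic cone, which does not factorise in a generic theory. The associated birefringence of gravitational waves was studied near lenses in \cite{lens}. Birefringence does not settle our question, because light in a general medium also follows a quartic cone. The new steps are a sum rule showing that no medium can imitate the gravitational cones, and an on-shell classification of the theories in which the mixing is absent.

Section \ref{sec:grav} sets out our assumptions and derives the speeds of gravitational waves. The sum rule is given in section \ref{sec:photon} and the classification in section \ref{sec:class}. In section \ref{sec:mag} we narrow the surviving couplings using a background magnetic field, and section \ref{sec:disc} discusses the size of the effect and the limits of the result. Some details of the proofs are collected in two appendices.

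%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Gravitational waves near a cosmological background}\label{sec:grav}
%%%%%%%%%%%%%%%%%%%%%%%%%
We write $\vp_\mu=\nabla_\mu\vp$, $\vp_{\mu\nu}=\nabla_\mu\nabla_\nu\vp$ and $X=g^{\mu\nu}\vp_\mu\vp_\nu$, and consider
\begin{equation}
S=S_{\rm ST}[g_{\mu\nu},\vp]+\int\dd^4x\sqrt{-g}\,(\L_m+\L_\gamma).
\end{equation}
Here $S_{\rm ST}$ is any theory that can be brought to Horndeski form by an invertible, signature preserving disformal transformation
\begin{equation}
g_{\mu\nu}\to A(\vp,X)g_{\mu\nu}+B(\vp,X)\vp_\mu\vp_\nu. \label{disf}
\end{equation}
This covers the generic degenerate beyond Horndeski theories and the generic class Ia DHOST theories, including their cubic extension \cite{bh2,bornot,dhost2,dhost3,dhost4}. The other DHOST classes either lack tensor modes or have gradient instabilities \cite{lmnv}. The matter Lagrangian $\L_m$, which may vanish, is any covariant function of the metric, of $\vp$ and further scalars $\psi^I$, and of the first derivatives of these scalars. It can describe irrotational fluids, each coupled to its own disformal metric. The photon Lagrangian is
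\begin{equation}
\L_\gamma=-\tfrac14\chi^{\mu\nu\rho\sigma}F_{\mu\nu}F_{\rho\sigma}, \label{Lgam}
\end{equation}
where $\chi$ is any real tensor built from the metric, the curvature, the scalars and any number of their derivatives.\footnote{The Kaluza-Klein coupling of \cite{kk2} that contains $\nabla_\rho F^{\nu\rho}$ is included. It equals $-\frac12G_5\nabla_\mu(\Theta^{\mu\nu}\vp_\nu)$, with $\Theta^{\mu\nu}=F^{\mu\alpha}F^\nu{}_\alpha-\frac14g^{\mu\nu}F^2$, and takes the form \eqref{Lgam} after an integration by parts.} Until section \ref{sec:mag} the background field strength vanishes. The photon fluctuation then decouples from the others, and terms of higher order in $F_{\mu\nu}$ would make no difference.

The transformation \eqref{disf} preserves the forms of $\L_m$ and $\L_\gamma$. It also leaves wavefronts where they are, since its linearisation is a differential operator with a differential inverse. We may therefore work in a frame where the scalar-tensor Lagrangian is
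\begin{align}
\L_H&=G_2+G_3\Box\vp+G_4R-2G_{4,X}\big([\Phi]^2-[\Phi^2]\big)\nn\\
&\quad+G_5G^{\mu\nu}\vp_{\mu\nu}\nn\\
&\quad+\tfrac13G_{5,X}\big([\Phi]^3-3[\Phi][\Phi^2]+2[\Phi^3]\big),
\end{align}
with smooth potentials $G_i(\vp,X)$. Here $\Phi$ is the matrix $\vp_\mu{}^\nu$ and square brackets denote traces.

The metric equation is $\E^{\mu\nu}\equiv-(-g)^{-1/2}\delta S/\delta g_{\mu\nu}=0$. It has the structure \cite{horn,pr}
\begin{align}
\E^\mu{}_\nu=\delta^{\mu\alpha\beta\gamma}_{\nu\rho\sigma\lambda}\Big[&-\tfrac14C_\alpha{}^\rho R_{\beta\gamma}{}^{\sigma\lambda}+N_\alpha{}^\rho\delta_\beta^\sigma\vp_\gamma{}^\lambda\nn\\
&+(D_\alpha{}^\rho+k\vp_\alpha{}^\rho)\vp_\beta{}^\sigma\vp_\gamma{}^\lambda\Big]+U^\mu{}_\nu, \label{eom}
\end{align}
where the generalised delta is a determinant of Kronecker deltas and $k=k(\vp,X)$. The tensors $D$ and $N$ are combinations of $g_{\mu\nu}$ and $\vp_\mu\vp_\nu$ with coefficients depending on $\vp$ and $X$, and $U$, which includes the matter, contains no second derivatives. We will only need
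\begin{align}
C_{\mu\nu}&=\left(G_4-2XG_{4,X}-\tfrac12XG_{5,\vp}\right)g_{\mu\nu}\nn\\
&\quad+(2G_{4,X}+G_{5,\vp})\vp_\mu\vp_\nu+XG_{5,X}\vp_{\mu\nu}, \label{C}
\end{align}
and the fact that when $G_5=0$ we have $k=0$ and
\begin{equation}
D_{\mu\nu}=-(G_{4,X}+2XG_{4,XX})g_{\mu\nu}+2G_{4,XX}\vp_\mu\vp_\nu. \label{D}
\end{equation}
These coefficients are checked in appendix \ref{app:sol}. On an FLRW background,
\begin{equation}
C^\mu{}_\nu=\tfrac12\,{\rm diag}(\FT,\GT,\GT,\GT), \label{CFLRW}
\end{equation}
where $\frac18[\GT\dot h_{ij}^2-\FT(\partial_lh_{ij})^2/a^2]$ is the usual tensor Lagrangian \cite{kyy}, with speed $c_T^2=\FT/\GT$.

We now derive the characteristic equations, following \cite{reall}. Perturb any solution by $h_{\mu\nu}$, $\pi=\delta\vp$ and $\delta\psi^I$, keep the terms with two derivatives, and replace $\partial_\mu\partial_\nu$ by $\xi_\mu\xi_\nu$. For symmetric tensors $P$ and $Q$, define
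\begin{equation}
(P\wedge Q)_{\mu\nu\rho\sigma}=P_{\mu\rho}Q_{\nu\sigma}+P_{\nu\sigma}Q_{\mu\rho}-(\rho\leftrightarrow\sigma).
\end{equation}
The Riemann tensor changes by $-\frac12(\xi\otimes\xi)\wedge h$, and so
\begin{align}
\delta\E^\mu{}_\nu&=\tfrac14\delta^{\mu\alpha\beta\gamma}_{\nu\rho\sigma\lambda}\xi_\alpha\xi^\rho\left(\tfrac12C\wedge h+\pi M\right)_{\beta\gamma}{}^{\sigma\lambda}, \label{dE}\\
M&=-XG_{5,X}\,{\rm Riem}+(3k\Phi+2D)\wedge\Phi+N\wedge g. \label{M}
\end{align}
Provided $C_{\mu\nu}$ is a Lorentzian metric, there is a unique decomposition
\begin{equation}
M=W+C\wedge L, \label{W}
\end{equation}
in which $W$ has the symmetries of a Weyl tensor and is traceless with respect to $C$. The second term is absorbed by defining $\bar h=h+2\pi L$. The tensor $W$ is the part of the graviton-scalar mixing that cannot be absorbed.

For the remainder of this section we raise the indices of $\xi$, $\bar h$ and $W$ with the inverse of $C$. The generalised delta in \eqref{dE} is a product of two volume forms, so trading $g$ for $C$ just produces a factor $J=\det C^\mu{}_\nu$. Using the identity $\delta^{\mu\alpha\beta\gamma}_{\nu\rho\sigma\lambda}W_{\beta\gamma}{}^{\sigma\lambda}=4W_{\nu\rho}{}^{\mu\alpha}$, we find
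\begin{equation}
\frac{\delta\E^{\mu\nu}}{J}=G_{(1)}^{\mu\nu}[\bar h]+\pi T^{\mu\nu},\quad T^{\mu\nu}=W^{\mu\alpha\nu\beta}\xi_\alpha\xi_\beta. \label{char}
\end{equation}
Here $G_{(1)}$ is the linearised Einstein tensor of the constant metric $C$, which equals $-\frac12\xi^2\bar h$ for transverse and traceless $\bar h$. The equations come from an action, so the mixing is symmetric and the two-derivative part of the quadratic Lagrangian is
\begin{equation}
\tfrac12J\left(\bar h\cdot G_{(1)}[\bar h]+2\pi\,T\cdot\bar h+v^{\rm T}\mathsf S(\xi)v\right), \label{L2}
\end{equation}
where $v=(\pi,\delta\psi^I)$ and $\mathsf S$ is a symmetric matrix, quadratic in $\xi$. We will not need its explicit form. All of these quantities depend smoothly on the \emph{local data}, by which we mean the scalars, their first two derivatives and the curvature at the point in question.

Choose a $C$-orthonormal coframe whose time leg is along $\dd\vp$, and write $\xi=(-\omega,n)$, with $n$ a unit vector. Then $\omega$ is a phase speed, in units where the cosmological tensor speed is one. On an FLRW background, isotropy gives $W=0$ and $\mathsf S=\omega^2\mathsf K-\mathsf G$. We call a spatially flat FLRW solution \emph{regular} at a time $t_0$ if $\dot\vp\neq0$ and
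\begin{itemize}
\item[(i)] the tensor modes are stable, $\FT>0$ and $\GT>0$;
\item[(ii)] there are no scalar ghosts, $\mathsf K>0$;
\item[(iii)] the Friedmann equation can be solved for the Hubble rate, $\partial\E^0{}_0/\partial H\neq0$;
\item[(iv)] the matter block of $\mathsf S$ is invertible at $\omega^2=1$.
\end{itemize}
The last condition says that, at fixed $\vp$, sound waves in the matter do not travel at exactly $c_T$. It is empty in vacuum. From now on we fix one regular cosmology, and consider points of other solutions whose local data are close to its data at $t_0$.

By (iv), we can eliminate $\delta\psi^I$ near $\omega^2=1$. This replaces $v^{\rm T}\mathsf Sv$ with $Z(\omega,n)\pi^2$, where $Z$ is smooth. On the cosmological background, $\partial Z/\partial\omega^2=v^{\rm T}\mathsf Kv>0$, with $v$ the solution of the matter equations for $\pi=1$. We can therefore fix two small closed intervals around $\omega=\pm1$ in which the cosmological $Z$ has no zero, except perhaps at $\omega=\pm1$ itself. We denote its value there by $Z_0$. It vanishes only when a scalar mode travels at exactly $c_T$. By a \emph{speed of gravity} in the direction $n$, we mean any $\omega$ in these intervals for which the equations following from \eqref{L2} have a solution with $\bar h$ not pure gauge.

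The values $\omega=\pm1$ are always speeds of gravity. Indeed, there are two transverse and traceless polarisations on the null cone of $C$, and at least one combination obeys $T\cdot\bar h=0$, giving a solution with $v=0$. Away from the cone, $T$ is transverse and traceless, so \eqref{char} is solved by $\bar h=2\pi T/\xi^2$, uniquely up to gauge. The remaining speeds of gravity are then the roots of
\begin{equation}
\mathcal Q(\omega,n)\equiv(\omega^2-1)Z-2\,T\cdot T=0 \label{disp}
\end{equation}
at which $T\neq0$. Let $\tau(n)$ be the value of $T\cdot T$ at $\omega=1$. If $Z_0\neq0$, there is one simple root in each interval, and the speeds of gravity are
\begin{equation}
\pm1,\qquad 1+\Delta(n),\qquad -1-\Delta(-n). \label{speeds}
\end{equation}
Since $\mathcal Q(1,n)=-2\tau(n)$, the mean value theorem gives
\begin{equation}
\Delta(n)=\frac{\tau(n)}{Z_0}\,[1+o(1)], \label{Delta}
\end{equation}
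where $o(1)$ tends to zero, uniformly in $n$, as the local data approach the cosmological ones. The case $Z_0=0$ is treated in appendix \ref{app:bound}.

To evaluate $\tau$, split $W$ into its electric and magnetic parts $e_{ij}=W_{0i0j}$ and $b_{ij}$, both symmetric and traceless, and set $\|W\|^2=e_{ij}e_{ij}+b_{ij}b_{ij}$. For $n$ along the positive or negative third axis, only the components
\begin{align}
T_{11}=-T_{22}&=e_{11}-e_{22}\pm2b_{12},\nn\\
T_{12}&=2e_{12}\mp(b_{11}-b_{22})
\end{align}
contribute to $\tau$. Thus $\tau\geq0$, and in any direction
\begin{equation}
\tau(n)+\tau(-n)=8\left(|e^{TT}|^2+|b^{TT}|^2\right), \label{tau}
\end{equation}
where the part of $e$ that is traceless and transverse to $n$ has norm
\begin{equation}
|e^{TT}|^2={\rm tr}\,e^2-2\,n\cdot e^2n+\tfrac12(n\cdot en)^2, \label{TT}
\end{equation}
and similarly for $b$.

%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Arbitrary scalar-photon couplings}\label{sec:photon}
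%%%%%%%%%%%%%%%%%%%%%%%%%
The characteristics of \eqref{Lgam} are the zeros of the Fresnel polynomial, a homogeneous quartic in $\xi$ \cite{fresnel}. We assume that light has a finite speed in the rest frame of the scalar, so that the coefficient of $\omega^4$ does not vanish. The \emph{speeds of light} are then the four roots $\omega_i(n)$ of
\begin{equation}
\omega^4+q_1(n)\omega^3+q_2(n)\omega^2+q_3(n)\omega+q_4(n)=0, \label{fresnel}
\end{equation}
where $q_j$ is a homogeneous polynomial of degree $j$. We say that the speed test is passed at a point if, in every direction, the set of speeds of light equals the set of speeds of gravity.

With so much freedom in $\chi$, the usual versions of the test have no power at all. Take any Horndeski theory and give the photon the Maxwell action of the metric $C_{\mu\nu}$. Light then has $\omega=\pm1$, so it agrees with both gravitons on every FLRW background, and with one of them on every background. For $Z_0\neq0$ it agrees with both at first order in perturbations, since $\Delta$ is quadratic in $W$. The only possible obstruction is the second order splitting \eqref{Delta}, and one might try to reproduce this too by making the photon birefringent.

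This is prevented by a sum rule. From \eqref{fresnel},
\begin{equation}
\sum_{i=1}^4\omega_i(n)^2=q_1(n)^2-2q_2(n). \label{sumlight}
\end{equation}
Whatever the couplings, the sum of the squared speeds of light is a quadratic form in $n$. On the sky it has only a monopole and a quadrupole. For gravity, \eqref{speeds}--\eqref{TT} give instead
\begin{align}
\sum\omega^2&=4+\frac{2}{Z_0}[\tau(n)+\tau(-n)]+o(\|W\|^2)\nn\\
&=q(n)+\frac{8}{Z_0}\left[(n\cdot en)^2+(n\cdot bn)^2\right]+o(\|W\|^2), \label{sumgrav}
\end{align}
where $q$ is a quadratic form.

The last square bracket contains a hexadecapole unless $W=0$. To see this, suppose that it equals a quadratic form $q'$ on the unit sphere. Then, as polynomials in $x\in\mathbb R^3$,
\begin{equation}
\big(x\cdot(e+ib)x\big)\big(x\cdot(e-ib)x\big)=|x|^2q'(x). \label{factor}
\end{equation}
The polynomial $|x|^2$ is irreducible over the complex numbers, so it divides one of the factors on the left. One of $e\pm ib$ is then a multiple of the identity. As it is traceless, it vanishes, and $e=b=0$.

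In appendix \ref{app:bound} we turn this observation into the following bound, which also holds when $Z_0=0$.

\emph{Given a regular cosmology, there is a neighbourhood of its local data and a constant $c>0$, both independent of $\chi$, with the following property. At any point with data in this neighbourhood, there is a direction $n$ and a speed of gravity $\omega$ in that direction such that}
\begin{equation}
\min_i|\omega-\omega_i(n)|\geq c\,\|W\|^2. \label{bound}
\end{equation}
The speed test therefore requires $W=0$, a condition on the gravitational sector alone.

The size of the mismatch is easily made explicit when $Z_0\neq0$, $b=0$, and the four speeds of light are paired with the four speeds \eqref{speeds}. Let $e_1$ and $e_2$ be the largest and smallest eigenvalues of $e$. To leading order, the largest splitting is $\Delta_{\max}=2(e_1-e_2)^2/|Z_0|$. Take four directions at angles $0$, $\pi/4$, $\pi/2$ and $3\pi/4$ from the first eigenvector towards the second, and sum over them with alternating signs. This annihilates any quadratic form, whilst on \eqref{sumgrav} it gives $\pm2\Delta_{\max}$. Sixteen squared speeds are involved, so at least one pair of speeds differs by $\Delta_{\max}/16$ or more, to leading order. Even an optimally tuned birefringent photon leaves a fixed fraction of the splitting.

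%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Speed tests on anisotropic solutions}\label{sec:class}
%%%%%%%%%%%%%%%%%%%%%%%%%
Suppose that the test is passed on all solutions with local data close to those of our regular cosmology. Then $W=0$ on all of them. We only need to use this on the Bianchi I, Bianchi III and Kantowski-Sachs metrics
\begin{equation}
\dd s^2=-\dd t^2+a_1(t)^2\dd x^2+a_2(t)^2\dd\Omega_\kappa^2, \label{KS}
\end{equation}
with homogeneous scalars, where $\dd\Omega^2_\kappa$ is a two-dimensional metric of constant curvature $\kappa$. Let $H_i=\dot a_i/a_i$ and $a_i(t_0)=1$. We show in appendix \ref{app:sol} that there are exact solutions for which $\vp$, $X$, $H_1-H_2$ and $\kappa$ take any values at $t_0$ close to the cosmological ones, and that their local data depend continuously on these four parameters.

In the natural orthonormal frame of \eqref{KS}, the tensors $C$, $D$, $N$ and $\Phi$ are diagonal. We denote their eigenvalues with respect to $g$ by $C_a$, $D_a$, $N_a$ and $p_a$, so that $p_0=-\ddot\vp$ and $p_i=-H_i\dot\vp$, with $H_3=H_2$. The independent components of the curvature are $r_{ab}=R_{ab}{}^{ab}$, with no sum, where
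\begin{align}
r_{01}&=\ddot a_1/a_1, & r_{02}=r_{03}&=\ddot a_2/a_2,\nn\\
r_{23}&=H_2^2+\kappa/a_2^2, & r_{12}=r_{13}&=H_1H_2.
\end{align}
The field equation \eqref{eom} becomes
\begin{align}
\E^a{}_a=\sum_{b\neq a}\big[&-C_br_{cd}+2(D_b+kp_b)p_cp_d\nn\\
&+N_b(p_c+p_d)\big]+U^a{}_a, \label{diag}
\end{align}
where $c$ and $d$ are the two indices different from $a$ and $b$. The components $m_{ab}=M_{ab}{}^{ab}$ of \eqref{M}, raised with $g$, are
\begin{align}
m_{ab}&=-XG_{5,X}r_{ab}+6kp_ap_b\nn\\
&\quad+2(D_ap_b+D_bp_a)+N_a+N_b.
\end{align}
Now form the combination
\begin{equation}
w=\frac12\left(\frac{m_{01}}{C_0C_1}+\frac{m_{23}}{C_2C_3}-\frac{m_{02}}{C_0C_2}-\frac{m_{13}}{C_1C_3}\right). \label{w}
\end{equation}
The term $C\wedge L$ in \eqref{W} contributes $L_a/C_a+L_b/C_b$ to $m_{ab}/C_aC_b$, and so drops out. What is left is a component of $W$, namely $w=e_{22}-e_{11}$, and it must vanish.

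First take $H_1=H_2$ and $\kappa\neq0$ at $t_0$. At that instant everything is isotropic apart from the curvature, and $\E^1{}_1=\E^2{}_2$ reads
\begin{equation}
C_1(r_{01}-r_{02})=C_0\kappa.
\end{equation}
Since $r_{23}-r_{13}=\kappa$, the two curvature contributions to \eqref{w} add rather than cancel, giving
\begin{equation}
w=-\frac{XG_{5,X}}{C_1^2}\,\kappa.
\end{equation}
Hence $G_{5,X}=0$ for all $(\vp,X)$ near their cosmological values. After an integration by parts, a function $G_5(\vp)$ just shifts $G_4$ by $\frac12XG_5'$ and changes $G_2$ and $G_3$ \cite{kyy,bsvt}, so we may set $G_5=0$.

Next take $\kappa=0$ and $H_1\neq H_2$. From \eqref{C} and \eqref{D},
\begin{align}
C_0&=G_4, & C_i&=G_4-2XG_{4,X},\nn\\
D_0&=-G_{4,X}, & D_i&=-G_{4,X}-2XG_{4,XX},
\end{align}
so that $D_0C_1-D_1C_0=X(G_4^2)_{,XX}$ and
\begin{equation}
w=-\frac{\dot\vp X\,(G_4^2)_{,XX}}{C_0C_1^2}\,(H_1-H_2). \label{wshear}
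\end{equation}
It follows that $G_4^2$ is linear in $X$. Its $X$-independent part equals $C_0C_1$, which is positive, so we can write
\begin{equation}
G_4=\sqrt{A(\vp)\left[A(\vp)+B(\vp)X\right]},\qquad A>0.
\end{equation}
Up to $G_2$ and $G_3$ terms, this is the Einstein-Hilbert action of $\hat g_{\mu\nu}=Ag_{\mu\nu}+B\vp_\mu\vp_\nu$, and such terms keep their form under a disformal transformation whose coefficients depend only on $\vp$ \cite{drt,zkm,bl}. The transformation is invertible, as $A$ and $A+BX$ are both positive, and \eqref{C} reduces to $C_{\mu\nu}=(A/G_4)\hat g_{\mu\nu}$.

We now return to the photon. With $W=0$, the only speeds of gravity are $\pm1$, so every root of \eqref{fresnel} equals $\pm1$. Their sum, $-q_1(n)$, is integer valued and linear in $n$, so it vanishes. The Fresnel polynomial is therefore proportional to $(\hat g^{\mu\nu}\xi_\mu\xi_\nu)^2$. Here we use a theorem of Favaro and Bergamin \cite{fb}, also proved by Dahl \cite{dahl}: if a real constitutive tensor is symmetric under exchange of its index pairs, and its Fresnel surface is the null cone of a Lorentzian metric, then it is a multiple of the Maxwell constitutive tensor of that metric, plus an axion term. This gives our main result.

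\emph{Suppose that the speed test is passed on all solutions with $F_{\mu\nu}=0$ whose local data are sufficiently close to those of a regular cosmology. Then, for $(\vp,X)$ near their cosmological values, an invertible disformal transformation brings the action to the form}
\begin{align}
S=\int\dd^4x\sqrt{-\hat g}\Big[&\hat R+\hat G_2+\hat G_3\hat\Box\vp+\hat\L_m\nn\\
&-\frac\rho4F_{\mu\nu}F^{\mu\nu}-\frac\theta4F_{\mu\nu}\tilde F^{\mu\nu}\Big], \label{final}
\end{align}
\emph{with indices and duals taken using $\hat g$. The scalar-tensor action takes this form identically, and the constitutive tensor does so on the solutions in question, for some $\rho\neq0$ and $\theta$.}

The converse is immediate. For \eqref{final} we have $C=\hat g$ and $M=N\wedge\hat g$, so $W=0$, and both waves follow the null cone of $\hat g$ on every background with $F_{\mu\nu}=0$.

Let us translate the result back to the frame in which the theory was first written, where $\hat g_{\mu\nu}=Ag_{\mu\nu}+B\vp_\mu\vp_\nu$ and both coefficients may now depend on $X$. The tensor action has $\hat{\mathcal F}_T=\hat{\mathcal G}_T=2$ in the Einstein frame. Rescaling the lapse by $\sqrt{A+BX}$ and the scale factor by $\sqrt A$, we get
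\begin{equation}
\FT=2\sqrt{A(A+BX)},\qquad \FT\GT=4A^2. \label{FG}
\end{equation}

For a beyond Horndeski theory, $A$ depends only on $\vp$. In the conventions of \cite{bcmps}, the absence of $\ddot\vp$ and $H$ from \eqref{FG} gives $G_{5,X}=F_5=0$. Setting $H_4=G_4+\frac12XG_5'$, one then has $\FT=2H_4$ and $\GT=2H_4-4XH_{4,X}+2X^2F_4$, so the second relation becomes
\begin{equation}
F_4=\frac{2H_{4,X}}{X}-\frac{H_4}{X^2}+\frac{A(\vp)^2}{X^2H_4}. \label{F4}
\end{equation}
This is precisely the condition that \cite{bcmps} obtained from the absence of decay, with their $J_4=A^2$. Here it has come from the speed test.

The photon Lagrangians of \cite{bcmps} are
\begin{align}
-4\L_\gamma&=\lambda F_{\mu\nu}F^{\mu\nu}+\mu F^\mu{}_\alpha F^{\nu\alpha}\vp_\mu\vp_\nu\nn\\
&\quad+(f_3g_{\alpha\beta}+\tilde f_3\vp_\alpha\vp_\beta)\tilde F^{\mu\alpha}\tilde F^{\nu\beta}\vp_{\mu\nu}\nn\\
&\quad+(f_4R_{\mu\nu\alpha\beta}-4f_{4,X}\vp_{\mu\alpha}\vp_{\nu\beta})\tilde F^{\mu\nu}\tilde F^{\alpha\beta}, \label{SVT}
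\end{align}
with coefficients depending on $\vp$ and $X$. According to \eqref{final}, the electric and magnetic terms must be isotropic in the rest frame of the scalar. On our first family of solutions, the anisotropy of the electric term is proportional to $f_4\kappa$, so $f_4=0$. On the second, the electric and magnetic anisotropies are proportional to $f_3(H_1-H_2)$ and $(f_3+X\tilde f_3)(H_1-H_2)$, so $f_3=\tilde f_3=0$. Matching the cones finally gives
\begin{equation}
1+\frac{\mu X}{2\lambda}=\frac{\GT}{\FT}=\frac{A(\vp)^2}{H_4^2}. \label{mu}
\end{equation}
We have recovered all of the conditions of \cite{bcmps}, on shell and without reference to decay.

Now consider a quadratic class Ia DHOST theory, whose three free functions multiply
\begin{equation}
fR+\alpha_1\big([\Phi^2]-[\Phi]^2\big)+\alpha_3[\Phi]\,\vp^\mu\vp_{\mu\nu}\vp^\nu,
\end{equation}
with the two remaining quadratic terms fixed by degeneracy \cite{dhost1,dhost3}. Here $\FT=2f$ and $\GT=2(f-X\alpha_1)$, so \eqref{FG} gives $A^2=f(f-X\alpha_1)$. On an FLRW metric, after integrating $fR$ by parts, the terms in $H^2$ and $H\dot X$ are
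\begin{equation}
-6(f-X\alpha_1)H^2-6\left(f_{,X}-\tfrac12\alpha_1+\tfrac14X\alpha_3\right)H\dot X.
\end{equation}
For \eqref{final}, they can only arise from the square of $H+\dot A/2A$. The ratio of the two coefficients must then be $A_{,X}/A$, which is to say that
\begin{equation}
f\alpha_3+2(f\alpha_1)_{,X}=0. \label{DHOST}
\end{equation}
Conversely, $f$ and $\alpha_1$ determine $A$ and $B$ through \eqref{FG}, so any theory in our class obeying \eqref{DHOST} has the gravitational action in \eqref{final}. The quadratic Kaluza-Klein models of \cite{kk2} have equal speeds on FLRW for any $f$, $\alpha_1$ and $\alpha_3$. Unless \eqref{DHOST} holds, they fail the test on nearby solutions, and no change to the photon couplings can repair them. There is no conflict with \cite{sph}, since the odd parity graviton studied there does not mix with the scalar.\footnote{As a check on \eqref{DHOST}, the two terms with the most derivatives in the cubic action of \cite{mv} cancel on the graviton mass shell when $2c_5=c_T^2c_7$, in the notation of that paper. For $c_5\neq0$ this reads $X\partial_X\ln(\FT\GT)=2\Delta_1$, which is the same as \eqref{DHOST}.}

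%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Speed tests in a magnetic field}\label{sec:mag}
%%%%%%%%%%%%%%%%%%%%%%%%%
The couplings $\rho$ and $\theta$ do not affect the speeds when the background field strength vanishes. To constrain them, we now assume that the action is exactly \eqref{final}, with no higher powers of $F_{\mu\nu}$, and that $\rho>0$ and $\theta$ depend only on $\vp$ and $X$. This applies to the survivors of \eqref{SVT} whose photon is not a ghost. We work in the Einstein frame and drop the hats.

Add a weak magnetic field $\mathcal B$ along the $x$ axis of \eqref{KS}, with $\kappa=0$ and no electric field at $t_0$. Such solutions exist by the argument of appendix \ref{app:sol}. The field only contributes to $U$ in \eqref{eom}, so gravitational waves remain null. However, $\delta X$ contains $2\vp^\mu\partial_\mu\pi$, so the photon now mixes with the scalar at the two-derivative level. In Lorenz gauge, this part of the quadratic Lagrangian is
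\begin{equation}
-\tfrac12\rho\,\xi^2\,\delta A\cdot\delta A-2(\vp^\mu\xi_\mu)\,\pi\,V\cdot\delta A+\tfrac12Z\pi^2,
\end{equation}
where $V^\nu=\xi_\mu(\rho_{,X}F^{\mu\nu}+\theta_{,X}\tilde F^{\mu\nu})$ is transverse, and $Z$ includes a correction of order $\mathcal B^2$. There are electromagnetic waves with $\delta A_\mu\propto V_\mu$ at the non-null roots of
\begin{equation}
(\omega^2-1)Z-\frac4\rho(\vp^\mu\xi_\mu)^2\,V\cdot V=0. \label{dispB}
\end{equation}
For $\omega=1$ and $n$ orthogonal to the field, the two terms in $V$ are orthogonal, and $V\cdot V=(\rho_{,X}^2+\theta_{,X}^2)\mathcal B^2$. If this is non-zero, $\omega=1$ does not solve \eqref{dispB}. For $Z_0\neq0$, one polarisation of light then has
\begin{equation}
\omega-1=\frac{2\dot\vp^2(\rho_{,X}^2+\theta_{,X}^2)\mathcal B^2}{\rho Z_0}\,[1+o(1)].
\end{equation}
For $Z_0=0$, the left hand side of \eqref{dispB} is negative at $\omega=1$ and positive at both ends of the interval, so there is a root on each side. In either case some light travels at a speed that is not a speed of gravity. The test therefore requires
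\begin{equation}
\rho=\rho(\vp),\qquad\theta=\theta(\vp).
\end{equation}
This is also sufficient, for any background field, as it sets $V=0$.

In the beyond Horndeski frame, the coefficient of $F_{\mu\nu}F^{\mu\nu}$ is $\lambda=\rho\sqrt{(A+BX)/A}$, or
\begin{equation}
\lambda(\vp,X)=\frac{\rho(\vp)}{A(\vp)}\,H_4(\vp,X).
\end{equation}
The function $\lambda(\vp,X)$ is left free in \cite{bcmps}, but its dependence on $X$ is now fixed. Together with \eqref{mu}, this is the Kaluza-Klein coupling of \cite{kk1,kk2}, for which $\lambda=H_4$, multiplied by a function of $\vp$.

%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Discussion}\label{sec:disc}
%%%%%%%%%%%%%%%%%%%%%%%%%
We have shown that coupling dark energy to the photon does not enlarge the set of Horndeski or class Ia DHOST theories that pass the speed test, other than by a disformal change of frame. Light can always be made to follow one graviton polarisation. It can follow both only if $W=0$, because of the sum rule \eqref{sumlight}, and two families of exact solutions then force the action into the form \eqref{final}. The proof does not need a classification of ghost-free scalar-photon couplings, which is still incomplete \cite{homes,bsvt}. As noted in \cite{bcmps}, the surviving models can still differ in the metric to which the other matter fields couple.

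It is useful to have the size of the splitting in familiar variables. Consider a Horndeski theory with $G_5=0$, in vacuum and with $Z_0\neq0$. The tensors $g$, $D$ and $N$ are all combinations of $C_{\mu\nu}$ and $\vp_\mu\vp_\nu$, so only the part of $\vp_{\mu\nu}$ tangent to the surfaces of constant $\vp$ contributes to $W$. Diagonalising it, and applying \eqref{wshear} to each pair of axes, we find $b_{ij}=0$ and $e_{ij}=\dot\vp X(G_4^2)_{,XX}\sigma_{ij}/C_0C_1^2$, where $\sigma_{ij}$ is the shear of those surfaces. Write the scalar part of \eqref{L2} on the cosmological background as $\frac12\mathcal G_\pi[\dot\pi^2-c_s^2(\partial_i\pi)^2/a^2]/\dot\vp^2$. Then $Z_0=\mathcal G_\pi(1-c_s^2/c_T^2)/\dot\vp^2C_1^3$, and to leading order
\begin{equation}
\Delta=\frac{2\GT}{\mathcal G_\pi}\,\frac{\left[X\partial_X\ln(\FT\GT)\right]^2}{1-c_s^2/c_T^2}\,|\sigma^{TT}|^2 .
\end{equation}
The sign does not depend on the shear, so the delay between the polarisations accumulates along the line of sight. It is a classical effect, and it is also present for $c_s>c_T$, where decay into scalars is forbidden and \cite{decay} relies on loop corrections instead. As a rough guide only, if $\mathcal G_\pi\sim\GT H^2$ and structure generates a shear of order $H$, then $|\Delta|\lesssim10^{-15}$ requires $|X\partial_X\ln(\FT\GT)|\lesssim10^{-7}$. This is numerically weaker than the decay bound, where that applies. A proper constraint would need the scalar profile along the path, including screening, which we have not computed.

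The result has some limits. It is local in field space, holding near each value of $(\vp,X)$ reached by a regular cosmology on which the test is imposed. It does not cover theories whose map to Horndeski form is singular, or photons with higher order wave equations. The test is imposed point by point and on both gravitational polarisations, and we saw in section \ref{sec:photon} that the second requirement cannot be dropped. Observationally, it combines the multi-messenger delay with the absence of a delay between the polarisations, which would distort the waveform or produce echoes \cite{lens}. Finally, like other speed tests, it assumes that the effective theory is still valid at the frequencies observed \cite{rainbow}.

\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Can a birefringent photon follow both gravitons?}\label{app:bound}
%%%%%%%%%%%%%%%%%%%%%%%%%
Here we prove \eqref{bound}. Suppose that it is false. Then there is a sequence of local data tending to the cosmological ones, with $\epsilon_j=\|W_j\|\neq0$, and a sequence of quartics of the form \eqref{fresnel}, such that in every direction each speed of gravity lies within $\epsilon_j^2/j$ of a root. We assume nothing else about the quartics, and their roots may be complex.

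Passing to a subsequence, $W_j/\epsilon_j$ tends to a Weyl tensor $W_*$ of unit norm, with associated function $\tau_*$. By \eqref{tau}, $\tau_*$ is a polynomial that does not vanish identically on the sphere. The set $\mathcal O$ of directions with $\tau_*(n)>0$ and $\tau_*(-n)>0$ is therefore open and dense.

First let $Z_0\neq0$, and fix $n\in\mathcal O$. By \eqref{Delta}, for large $j$ the four speeds \eqref{speeds} are separated from one another by at least a fixed multiple of $\epsilon_j^2$. No root can be within $\epsilon_j^2/j$ of two of them, so they are paired one to one with the four roots. It follows that
\begin{equation}
\frac{1}{\epsilon_j^2}\left(\sum_i\omega_i(n)^2-4|n|^2\right)\to\frac2{Z_0}\left[\tau_*(n)+\tau_*(-n)\right].
\end{equation}
By \eqref{sumlight}, the left hand side is a quadratic form for each $j$. Quadratic forms make up a finite dimensional space of functions on $\mathcal O$, which is closed under pointwise limits. The right hand side is thus a quadratic form on $\mathcal O$, and by continuity on the whole sphere. The argument around \eqref{factor} now gives $W_*=0$, a contradiction.

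Next let $Z_0=0$, and again fix $n\in\mathcal O$. On the cosmological background $Z$ increases with $\omega^2$, so $\mathcal Q=(\omega^2-1)Z$ is positive throughout the interval around $\omega=1$, except at $\omega=1$ itself. For large $j$, the function $\mathcal Q_j$ is therefore positive at both ends of the interval, whilst
\begin{equation}
\mathcal Q_j(1,n)=-2\epsilon_j^2\left[\tau_*(n)+o(1)\right]<0.
\end{equation}
It has a root on each side of $\omega=1$. Both roots tend to $1$, since $\mathcal Q_j$ converges uniformly to the cosmological $\mathcal Q$. At these roots $T_j/\epsilon_j$ tends to $T_*(1,n)\neq0$, so they are speeds of gravity. Moreover, $\partial_\omega\mathcal Q_j$ is uniformly bounded, so their distance from $1$ is at least a fixed multiple of $\epsilon_j^2$. The same holds near $\omega=-1$, because $\tau_*(-n)>0$. Including $\omega=\pm1$, we have six speeds of gravity, separated from one another by at least a fixed multiple of $\epsilon_j^2$. For large $j$ they cannot all lie within $\epsilon_j^2/j$ of four roots. This completes the proof.

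%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Do the field equations allow the anisotropic backgrounds?}\label{app:sol}
%%%%%%%%%%%%%%%%%%%%%%%%%
We first check the coefficients in \eqref{eom}. The tensor $C$ is a combination of $g_{\mu\nu}$, $\vp_\mu\vp_\nu$ and $\vp_{\mu\nu}$ with coefficients depending on $\vp$ and $X$ \cite{horn}. On an FLRW metric, the first term of \eqref{L2} is $\frac14[C_1\dot h_{ij}^2-C_0(\partial_lh_{ij})^2/a^2]$, which gives \eqref{CFLRW}. The three coefficients in \eqref{C} then follow from the known expressions \cite{kyy}
\begin{align}
\FT&=2G_4+XG_{5,\vp}-2X\ddot\vp G_{5,X},\nn\\
\GT&=2G_4-4XG_{4,X}-XG_{5,\vp}-2HX\dot\vp G_{5,X}.
\end{align}
For $G_5=0$, the part of the FLRW Lagrangian that is quadratic in $H$ is $-6C_1H^2$. Varying the lapse and the scale factor, and omitting terms at most linear in $H$ and $\ddot\vp$, gives
\begin{align}
\E^0{}_0&=-3H^2(C_1+2XC_{1,X})+\ldots,\nn\\
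\E^1{}_1&=-(2\dot H+3H^2)C_1+4H\dot\vp\ddot\vp\,C_{1,X}+\ldots.
\end{align}
Comparing with \eqref{diag}, we find $k=0$, $D_1=C_{1,X}$ and $2XD_0=C_1-C_0$, which is \eqref{D}.

Now consider the ansatz \eqref{KS}. By symmetry, the only non-trivial equations are the constraint $\E^0{}_0=0$ and the evolution equations, which consist of $\E^1{}_1=\E^2{}_2=0$ and the scalar equations. They depend smoothly on $\kappa$. The constraint contains no second time derivatives. Keep the matter data at their cosmological values, and choose $\vp$, $\dot\vp$, $H_1-H_2$ and $\kappa$ close to theirs. By condition (iii) and the implicit function theorem, the constraint can be solved for the mean expansion rate, which depends smoothly on these choices.

The Jacobian of the evolution equations with respect to $(\ddot a_1,\ddot a_2,\ddot\vp,\ddot\psi^I)$ is invertible at the cosmological data. Indeed, an element of its kernel would solve the characteristic equations with $\xi=\dd t$, $W=0$ and a purely spatial $h_{\mu\nu}$. The scalar equations read $\mathsf Kv=0$, so $v=0$ by condition (ii). Then $G_{(1)}[h]=0$ with $\xi$ non-null, so $h_{\mu\nu}$ has the pure gauge form $\xi_{(\mu}u_{\nu)}$, and its spatial components vanish.

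We can therefore solve the evolution equations for the second derivatives, as smooth functions of the remaining data. The resulting ordinary differential equations have a solution for $t$ near $t_0$. Along it, the Bianchi identity reduces to
\begin{equation}
\frac{\dd}{\dd t}\left(a_1a_2^2\,\E^0{}_0\right)=0,
\end{equation}
so the constraint is preserved. This gives exact solutions whose local data at $t_0$ depend continuously on the four parameters, as claimed.

For section \ref{sec:mag}, we set $\kappa=0$ and add a constant coordinate component $F_{yz}=\mathcal B$ and a potential $A_x(t)$, with $\dot A_x(t_0)=0$. There is one more evolution equation. At $\mathcal B=0$ it adds to the Jacobian a diagonal entry proportional to $\rho\neq0$, so the same argument applies for small $\mathcal B$.

\begin{thebibliography}{99}
\bibitem{gw1} B.~P.~Abbott \emph{et al.}, Phys. Rev. Lett. \textbf{119}, 161101 (2017), arXiv:1710.05832.
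\bibitem{gw2} B.~P.~Abbott \emph{et al.}, Astrophys. J. Lett. \textbf{848}, L13 (2017), arXiv:1710.05834.
\bibitem{horn} G.~W.~Horndeski, Int. J. Theor. Phys. \textbf{10}, 363 (1974).
\bibitem{dgsz} C.~Deffayet, X.~Gao, D.~A.~Steer and G.~Zahariade, Phys. Rev. D \textbf{84}, 064039 (2011), arXiv:1103.3260.
\bibitem{bh1} J.~Gleyzes, D.~Langlois, F.~Piazza and F.~Vernizzi, Phys. Rev. Lett. \textbf{114}, 211101 (2015), arXiv:1404.6495.
\bibitem{bh2} J.~Gleyzes, D.~Langlois, F.~Piazza and F.~Vernizzi, JCAP \textbf{02}, 018 (2015), arXiv:1408.1952.
\bibitem{dhost1} D.~Langlois and K.~Noui, JCAP \textbf{02}, 034 (2016), arXiv:1510.06930.
\bibitem{dhost2} M.~Crisostomi, K.~Koyama and G.~Tasinato, JCAP \textbf{04}, 044 (2016), arXiv:1602.03119.
\bibitem{dhost3} J.~Ben Achour, D.~Langlois and K.~Noui, Phys. Rev. D \textbf{93}, 124005 (2016), arXiv:1602.08398.
\bibitem{dhost4} J.~Ben Achour, M.~Crisostomi, K.~Koyama, D.~Langlois, K.~Noui and G.~Tasinato, JHEP \textbf{12}, 100 (2016), arXiv:1608.08135.
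\bibitem{s1} P.~Creminelli and F.~Vernizzi, Phys. Rev. Lett. \textbf{119}, 251302 (2017), arXiv:1710.05877.
\bibitem{s2} J.~Sakstein and B.~Jain, Phys. Rev. Lett. \textbf{119}, 251303 (2017), arXiv:1710.05893.
\bibitem{s3} J.~M.~Ezquiaga and M.~Zumalac\'arregui, Phys. Rev. Lett. \textbf{119}, 251304 (2017), arXiv:1710.05901.
\bibitem{s4} T.~Baker, E.~Bellini, P.~G.~Ferreira, M.~Lagos, J.~Noller and I.~Sawicki, Phys. Rev. Lett. \textbf{119}, 251301 (2017), arXiv:1710.06394.
\bibitem{s5} D.~Langlois, R.~Saito, D.~Yamauchi and K.~Noui, Phys. Rev. D \textbf{97}, 061501 (2018), arXiv:1711.07403.
\bibitem{decay} P.~Creminelli, M.~Lewandowski, G.~Tambalo and F.~Vernizzi, JCAP \textbf{12}, 025 (2018), arXiv:1809.03484.
\bibitem{kgb} C.~Deffayet, O.~Pujol\`as, I.~Sawicki and A.~Vikman, JCAP \textbf{10}, 026 (2010), arXiv:1008.0048.
\bibitem{kk1} S.~Mironov, A.~Shtennikova and M.~Valencia-Villegas, Phys. Lett. B \textbf{858}, 139058 (2024), arXiv:2405.02281.
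\bibitem{bcmps} E.~Babichev, C.~Charmousis, B.~Muntz, A.~Padilla and I.~D.~Saltas, JCAP \textbf{01}, 041 (2025), arXiv:2407.20339.
\bibitem{heis} L.~Heisenberg, ``Scalar-vector-tensor gravity theories,'' arXiv:1801.01523.
\bibitem{loop1} E.~J.~Copeland, M.~Kopp, A.~Padilla, P.~M.~Saffin and C.~Skordis, Phys. Rev. Lett. \textbf{122}, 061301 (2019), arXiv:1810.08239.
\bibitem{loop2} L.~Bordin, E.~J.~Copeland and A.~Padilla, ``Dark energy loopholes some time after GW170817,'' arXiv:2006.06652.
\bibitem{svt1} S.~Mironov, A.~Shtennikova and M.~Valencia-Villegas, Eur. Phys. J. C \textbf{85}, 1378 (2025), arXiv:2509.16850.
\bibitem{homes} ``Linear higher-order Maxwell-Einstein-scalar theories,'' arXiv:2509.16526.
\bibitem{bsvt} S.~Mironov, A.~Shtennikova, P.~Petrov and M.~Valencia-Villegas, ``Disformal transformations of scalar--vector--tensor theories,'' arXiv:2612.42329.
\bibitem{kk2} S.~Mironov, A.~Shtennikova and M.~Valencia-Villegas, ``Luminal scalar-tensor theories for a not so dark dark energy,'' arXiv:2412.13460.
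\bibitem{sph} S.~Mironov, M.~Sharov and V.~Volkova, JCAP \textbf{09}, 047 (2025), arXiv:2408.06329.
\bibitem{mv} S.~Mironov and V.~Volkova, ``Scalar-scalar-tensor interaction in DHOST theories,'' arXiv:2606.20730.
\bibitem{reall} H.~S.~Reall, Phys. Rev. D \textbf{103}, 084027 (2021), arXiv:2101.11623.
\bibitem{lens} J.~M.~Ezquiaga and M.~Zumalac\'arregui, Phys. Rev. D \textbf{102}, 124048 (2020), arXiv:2009.12187.
\bibitem{bornot} M.~Crisostomi, M.~Hull, K.~Koyama and G.~Tasinato, JCAP \textbf{03}, 038 (2016), arXiv:1601.04658.
\bibitem{lmnv} D.~Langlois, M.~Mancarella, K.~Noui and F.~Vernizzi, JCAP \textbf{05}, 033 (2017), arXiv:1703.03797.
\bibitem{pr} G.~Papallo and H.~S.~Reall, Phys. Rev. D \textbf{96}, 044019 (2017), arXiv:1705.04370.
\bibitem{kyy} T.~Kobayashi, M.~Yamaguchi and J.~Yokoyama, Prog. Theor. Phys. \textbf{126}, 511 (2011), arXiv:1105.5723.
\bibitem{fresnel} G.~F.~Rubilar, Yu.~N.~Obukhov and F.~W.~Hehl, Int. J. Mod. Phys. D \textbf{11}, 1227 (2002), arXiv:gr-qc/0109012.
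\bibitem{drt} C.~de Rham and A.~J.~Tolley, JCAP \textbf{05}, 015 (2010), arXiv:1003.5917.
\bibitem{zkm} M.~Zumalac\'arregui, T.~S.~Koivisto and D.~F.~Mota, Phys. Rev. D \textbf{87}, 083010 (2013), arXiv:1210.8016.
\bibitem{bl} D.~Bettoni and S.~Liberati, Phys. Rev. D \textbf{88}, 084020 (2013), arXiv:1306.6724.
\bibitem{fb} A.~Favaro and L.~Bergamin, Annalen Phys. \textbf{523}, 383 (2011), arXiv:1008.2343.
\bibitem{dahl} M.~F.~Dahl, J. Phys. A \textbf{45}, 405203 (2012), arXiv:1103.3118.
\bibitem{rainbow} C.~de Rham and S.~Melville, Phys. Rev. Lett. \textbf{121}, 221101 (2018), arXiv:1806.09417.
\end{thebibliography}

\end{document}
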